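\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Stability of Compact Discrete Breathers on the Infinite Nonlinear Kagome Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every closed ring of the breathing Kagome lattice of anharmonic oscillators
carries an exact, compactly supported breather. For a hardening force
$|x|^{2\sigma}x$ with $\sigma\geq1$, we count the unstable Floquet multipliers
of these breathers on the infinite lattice, at all amplitudes and couplings.
The hexagonal breather changes stability exactly once if
$\sigma<(\pi+6\sqrt3)/(10\pi-12\sqrt3)$, and is always unstable otherwise.
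Breathers on longer rings are always unstable. The stability windows of finite
lattices decrease to that of the infinite lattice. For a softening force we
prove that every small ring breather is unstable. We also show that the
asymmetric family seeded from a single cell does not have compact support at
weak coupling.
\end{abstract}

\maketitle

\section{Introduction}

Discrete breathers are localized, time-periodic motions of nonlinear
lattices~\cite{aubry,flach}. Their linear stability is governed by an infinite
system with periodic coefficients, which is usually treated either
perturbatively or numerically on a truncated lattice. Truncation can create
instabilities that the infinite lattice does not have~\cite{marin}, and it can
hide true ones. Lattices with a flat phonon band offer a chance to do better,
since they carry exact breathers that vanish outside a finite
set~\cite{gendelman,danieli}.

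On the breathing Kagome (BK) lattice of oscillators, Hofstrand~\cite{hofstrand}
found such a breather on a hexagon. His computations show a window of stability
near the flat band which narrows as the lattice grows, and instability when the
frequency lies in the phonon bands. They also show an asymmetric family that
appears to be compact. He left the stability switching and localization of these
modes open. A later study of the same model~\cite{wattis} derives formal envelope
equations. More is known for standing waves of the discrete nonlinear
Schr\"odinger (dNLS) equation. Vicencio and Johansson~\cite{johansson} observed
a stability transition on the Kagome lattice. The closest work to ours is that
of Shi, Parker, Kevrekidis and Weinstein~\cite{shi}, who showed that compact
defocusing dNLS solitons have a single threshold for orbital stability when the
nonlinearity exponent is below a critical value, and are unstable above that
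value. Their critical exponent is determined by the projection onto the flat
band, and they report $1.268$ for the Kagome lattice. Their analysis uses a
time-independent linearization and a cyclic symmetry that permutes the support.
They list the opposite sign of the nonlinearity as open.

Here we solve the hardening problem for the oscillator lattice. The linearization
now couples infinitely many harmonics, and the waveform changes with the
amplitude. We assume no symmetry, so unequal couplings and rings of any shape
are included. We count the unstable multipliers exactly and prove that their
number never decreases with amplitude. The projection criterion of~\cite{shi}
turns out to govern the small-amplitude limit. We evaluate it in closed form
for the hexagon and show that every other ring violates it. We then treat the
softening case at small amplitude, where the breather frequency is embedded in
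the optical band; this argument also applies to the dNLS equation. Finally, we
give an obstruction to compact support. The proofs are in the appendices.

\section{Results}

\subsection{Model Description}

We regard the sites of the BK lattice as the bonds of a honeycomb lattice whose
vertices are the Kagome triangles~\cite{mielke}. Let $(Bx)_v$ be the sum of $x$
over the triangle $v$. Let $C$ multiply by $\gamma>0$ on in-cell triangles and by
$\lambda>0$ on the others. The equations of motion in~\cite{hofstrand} are then
\begin{equation}\label{eom}
\ddot x+(s-L)x+g|x|^{2\sigma}x=0,\qquad L=B^*CB,\qquad
s=\omega_0^2+\gamma+\lambda .
\end{equation}
The nonlinearity acts site by site, $\sigma\geq1$, and $g=+1$ (hardening) or
$g=-1$ (softening). We have $0\leq L\leq3(\gamma+\lambda)$. The flat band lies at
the top of the phonon spectrum, at $\omega^2=s$. Its eigenspace is $\ker B$, so
the orthogonal projection $P$ onto it does not depend on the couplings.
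Throughout we assume that the lowest phonon frequency is positive:
\[
\omega_-^2:=\omega_0^2-2(\gamma+\lambda)>0 .
\]

\subsection{Ring Breathers}

A \emph{ring} is the set of $n$ sites along a simple closed path of the
honeycomb. Let $\chi$ be multiplication by its indicator function. Let $\phi$
equal $+1$ and $-1$ alternately on the ring, and $0$ elsewhere. The elements of
$\ker B$ supported on the ring are exactly the multiples of $\phi$. Hence
$x=z(t)\phi$ solves \eqref{eom} if
\begin{equation}\label{ode}
\ddot z+sz+g|z|^{2\sigma}z=0 .
\end{equation}
We take $z(0)=a>0$ and $\dot z(0)=0$, and write $T_b=2\pi/\omega_b$ for the
minimal period. The hexagon, $n=6$, gives the family called (S)
in~\cite{hofstrand}.

The linearized equation is
\begin{equation}\label{lin}
\ddot y+(s-L)y+g\,q(t)\chi y=0,\qquad q=(2\sigma+1)|z|^{2\sigma}.
\end{equation}
It leaves both the span of $\phi$ and $\mathcal H=\phi^\perp\subset\ell^2$
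invariant. The span of $\phi$ carries only the double multiplier $1$, due to
shifts of phase and amplitude. We call the breather \emph{stable} if every
solution in $\mathcal H$ satisfies
\[
\sup_{t\in\mathbb R}\big(\|y(t)\|+\|\dot y(t)\|\big)
\leq \mathrm{const}\,\big(\|y(0)\|+\|\dot y(0)\|\big).
\]
We call it \emph{unstable} if the monodromy operator on $\ell^2\times\ell^2$ has
an eigenvalue of modulus greater than one.

On the $(n-1)$-dimensional space $\mathcal R=\chi\mathcal H$, define
\[
\Pi(\delta)=\delta\,\chi(L+\delta)^{-1}\chi\quad(\delta>0),\qquad
\Pi(0)=\chi P\chi .
\]
By the spectral theorem, $\Pi$ is continuous and nondecreasing on $[0,\infty)$
and tends to the identity at infinity. Denote its eigenvalues by
$p_1(\delta)\geq\dots\geq p_{n-1}(\delta)$, and put $\theta=1/(2\sigma+1)$.

\subsection{Breather Families}

\subsubsection{Breathers Above the Flat Band}

\begin{theorem}\label{hard}
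Let $g=1$. For any ring there are thresholds
$0\leq a_1\leq\dots\leq a_{n-1}<\infty$ with the following properties.
\begin{enumerate}
\item[(a)] For every $a>0$, the spectrum of the monodromy operator outside the
closed unit disc consists of exactly $\#\{j:a_j<a\}$ eigenvalues, counted with
algebraic multiplicity. All of them are real and positive. The breather is stable
for $a<a_1$ and unstable for $a>a_1$.
\item[(b)] $a_j>0$ if and only if $p_j(0)<\theta$.
\item[(c)] Put $\delta=\omega_b^2-s$. If $p_j(\delta)>\theta$, then $a>a_j$. If
$p_j(\delta)+a^{2\sigma}/(8\omega_b^2)<\theta$, then $a<a_j$.
\item[(d)] Statement (a) also holds on any finite lattice $\Lambda$ containing
the ring, with zero Dirichlet conditions. Its thresholds $a_j^\Lambda$ are
nonincreasing in $\Lambda$ and converge to $a_j$ as $\Lambda$ exhausts the lattice.
\end{enumerate}
\end{theorem}

Thus oscillatory instabilities never occur, and stability is never regained once
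it is lost. Appendix~\ref{appA} identifies the number of unstable multipliers
with a Morse index on a quarter period. Appendix~\ref{appB} contains the main
step, a change of time variable that makes the index problem monotone in $a$.

The next theorem decides when the window $(0,a_1)$ is nonempty. The answer does
not depend on $\gamma$, $\lambda$ or $\omega_0$ (Appendix~\ref{appC}).

\begin{theorem}\label{rings}
For the hexagon, $p_1(0)=5/6-\sqrt3/\pi$. For every other ring, $p_1(0)>1/3$.
Consequently, when $g=1$, we have $a_1>0$ if and only if the ring is a hexagon and
\[
\sigma<\sigma_c:=\frac{\pi+6\sqrt3}{10\pi-12\sqrt3}=1.2730\ldots
\]
In all other cases the breather is unstable at every amplitude.
\end{theorem}

The number $\sigma_c$ is also the exact value of the Kagome exponent defined
in~\cite{shi}.

Figures 5 and 6 of~\cite{hofstrand} fix $\omega_b$ and increase $\lambda$ to the
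value $\lambda_*=1$ at which the flat band reaches $\omega_b$. The transition is
unique along this path too.

\begin{corollary}\label{window}
Let $g=\sigma=\gamma=1$, $\omega_0\geq2$ and $\omega_b^2=\omega_0^2+2$. There is
$\lambda_c\in(0.94,0.96)$ such that the hexagonal breather on the infinite
lattice is unstable for $0<\lambda<\lambda_c$ and stable for
$\lambda_c<\lambda<1$.
\end{corollary}

Together with Theorem~\ref{hard}(d), this explains the narrowing of the window
seen in~\cite{hofstrand} and shows that the window does not close.

\subsubsection{Breathers Inside the Optical Band}

For $g=-1$ and small $a$, the frequency lies just below the flat band, inside
the dispersive band that touches it.

\begin{theorem}\label{soft}
Let $g=-1$. For every ring and every $\sigma\geq1$ there is $a_0>0$ such that the
breather is unstable for $0<a<a_0$. More precisely, as $a\to0$:
\begin{enumerate}
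\item[(a)] If $n>6$ or $\sigma>\sigma_c$, there is a mode whose growth rate is of
exact order $a^{2\sigma}$.
\item[(b)] If $n=6$ and $\sigma\leq\sigma_c$, there is a mode with a non-real
multiplier. Its growth rate is of exact order $a^{6\sigma}$ if
$\lambda\neq\gamma$, and of exact order $a^{8\sigma}$ if $\lambda=\gamma$.
\end{enumerate}
\end{theorem}

In case (b), an internal mode radiates into the optical band through two
sidebands. One damps the mode and the other amplifies it.
Appendix~\ref{appD} shows that amplification prevails. The proof also gives
the instability of small ring solitons of the Kagome dNLS equation, for
$\sigma\geq1$, with the focusing sign left open in~\cite{shi}.

\subsubsection{Asymmetric Breathers}

The family (A) of~\cite{hofstrand} has $g=1$ and is continued at fixed frequency
from a state with two excited sites at $\lambda=0$.

\begin{proposition}\label{compact}
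Suppose that a nonzero solution of \eqref{eom} vanishes for all time outside a
finite set. Then there are at least six sites at which it is a nonzero solution
of \eqref{ode}. In particular, the breathers (A) do not have compact support for
small $\lambda>0$.
\end{proposition}

The proof is in Appendix~\ref{appE}.

\section{Conclusion}

Among the hardening ring breathers of the BK lattice, only the hexagon can be
stable. It is stable below a single threshold, which is positive exactly when
$\sigma<\sigma_c$. Softening ring breathers are unstable at small amplitude.

The proof of Theorem~\ref{hard} uses only two properties of the lattice. The
first is $0\leq L\leq s-\omega_-^2$. The second is that $\phi$ takes the values
$\pm1$ on a finite support and spans the elements of $\ker L$ supported there.
The theorem therefore holds on other flat-band networks with these properties.

All our stability statements concern the linearized equation. We have not
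addressed nonlinear stability inside the window, softening breathers of large
amplitude, or the gap breathers of~\cite{hofstrand}.

\appendix

\section{Reduction of the Floquet problem to a quarter period}\label{appA}

Let $g=1$ and $\tau=T_b/4$. On $[0,\tau]$ the function $z$ decreases from $a$ to
$0$. The coefficient $q$ is even and $2\tau$-periodic. For
$y\in H^1([0,\tau];\mathcal H)$, with complex scalars, set
\[
Q[y]=\int_0^\tau\Big(\|\dot y\|^2-s\|y\|^2+\langle y,Ly\rangle
-q\|\chi y\|^2\Big)dt .
\]
Let $\mathcal X_o=\{y:y(0)=0\}$ and $\mathcal X_e=\{y:y(\tau)=0\}$. The
\emph{index} of a form is the largest dimension of a subspace on which it is
negative definite.

\begin{lemma}\label{odd}
$Q$ is coercive on $\mathcal X_o$.
\end{lemma}

\begin{proof}
The operator $L+1-\chi\geq0$ is a finite-rank perturbation of $L+1$, so its
spectrum below $1$ is discrete. Its kernel is spanned by $\phi$. Hence
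$L+1-\chi\geq c>0$ on $\mathcal H$, and $L+q(1-\chi)\geq c\min(1,q)$ there. Thus
\[
Q[y]\geq\int_0^\tau\Big(\|\dot y\|^2-(s+q)\|y\|^2+c\min(1,q)\|y\|^2\Big)dt .
\]
The function $\psi=-\dot z$ is positive on $(0,\tau]$. It satisfies
$\ddot\psi+(s+q)\psi=0$ and $\psi(0)=\dot\psi(\tau)=0$. So the lowest eigenvalue
of $-\partial_t^2-s-q$ with these boundary conditions is $0$. Adding
$c\min(1,q)$ makes it strictly positive.
\end{proof}

The next lemma is in the tradition of Krein's central stability
zone~\cite{yakubovich} and of index theory for reversible
orbits~\cite{hu,portaluri}. We give a proof that is valid in infinite dimensions.

\begin{lemma}\label{floquet}
Suppose that $Q$ has finite index $d$ on $\mathcal X_e$. Then the spectrum of the
monodromy operator outside the closed unit disc consists of $d$ real positive
eigenvalues. If $Q$ is coercive on $\mathcal X_e$, the breather is stable.
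\end{lemma}

\begin{proof}
Let $U(t)$ and $S(t)$ be the operator solutions of \eqref{lin} on $\mathcal H$
with $U(0)=\dot S(0)=1$ and $\dot U(0)=S(0)=0$. When no argument is shown, they
are evaluated at $\tau$. By conservation of the Wronskian, the propagator over
$[0,\tau]$ and its inverse are
\[
\Phi=\begin{pmatrix}U&S\\ \dot U&\dot S\end{pmatrix},\qquad
\Phi^{-1}=\begin{pmatrix}\dot S^*&-S^*\\ -\dot U^*&U^*\end{pmatrix}.
\]
Let $R=\operatorname{diag}(1,-1)$. Since $q(2\tau-t)=q(t)$, the propagator over
$[0,2\tau]$ is $M=R\Phi^{-1}R\Phi$. The monodromy operator is $M^2$. We have
$M^{-1}=RMR$, and therefore
\begin{equation}\label{MX}
M+M^{-1}=2\operatorname{diag}(X,X^*),\qquad X=2\dot S^*U-1=2S^*\dot U+1 .
\end{equation}

By Lemma~\ref{odd} and the Lax--Milgram theorem, \eqref{lin} has a unique
solution with $y(0)=0$ and with either $y(\tau)$ or $\dot y(\tau)$ prescribed. So
$S$ and $\dot S$ are invertible. The invertible operator $W=S^*\dot S=\dot S^*S$
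satisfies $\langle v,Wv\rangle=Q[S(\cdot)v]\geq0$, and is thus uniformly positive.

Put $T_+=S^{-1}U$ and $T_-=\dot S^{-1}\dot U$. The solutions
$y_\pm(t)=U(t)v-S(t)T_\pm v$ satisfy $y_+(\tau)=0$ and $\dot y_-(\tau)=0$.
Integration by parts and Lemma~\ref{odd} give
\[
\langle v,T_+v\rangle=Q[y_+]=\min_{y(0)=v,\ y(\tau)=0}Q[y],\qquad
\langle v,T_-v\rangle=Q[y_-]=\min_{y(0)=v}Q[y].
\]
In particular $T_\pm$ are self-adjoint. By \eqref{MX}, $X$ is similar to the
self-adjoint operator
\[
\tilde X=W^{-1/2}XW^{1/2}=2W^{1/2}T_+W^{1/2}-1=2W^{1/2}T_-W^{1/2}+1 .
\]
The constant trial function gives $T_-\leq-\tau\omega_-^2$, so the spectrum of
$\tilde X$ lies strictly below $1$. Next, $\mathcal X_e$ is the $Q$-orthogonal sum
of the space of the solutions $y_+$ and of $\mathcal X_e\cap\mathcal X_o$, on
which $Q$ is positive. So $T_+$ has index $d$, and the spectrum of $\tilde X$
below $-1$ consists of $d$ eigenvalues.

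By \eqref{MX}, a point $\zeta$ of the spectrum of $M$ lies on the unit circle
unless $(\zeta+\zeta^{-1})/2$ is one of these eigenvalues. An eigenvalue $x<-1$
of multiplicity $d'$ gives a spectral subspace of dimension $2d'$ on which
$M^2-2xM+1=0$. The two roots $\zeta^{\pm1}$ are real, and $R$ exchanges their
eigenspaces. Each root therefore has multiplicity $d'$. Squaring proves the
first claim.

If $Q$ is coercive on $\mathcal X_e$, then $T_+$ is uniformly positive and
$\|\tilde X\|<1$. With $\mathbf X=\operatorname{diag}(X,X^*)$, equation
\eqref{MX} gives $M^k=\mathsf U_{k-1}(\mathbf X)M-\mathsf U_{k-2}(\mathbf X)$,
where $\mathsf U_k$ are the Chebyshev polynomials of the second kind. Since
$|\mathsf U_k(x)|\leq(1-x^2)^{-1/2}$ on $(-1,1)$, the powers of $M$ are uniformly
bounded. So are those of $M^{-1}=RMR$.
\end{proof}

\section{Monotonicity in the amplitude}\label{appB}

We prove Theorem~\ref{hard}. Put $u=z/a$ and $\epsilon=s/a^{2\sigma}$.
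Conservation of energy in \eqref{ode} gives
\begin{equation}\label{period}
\tau=a^{-\sigma}\int_0^1\frac{du}{\sqrt{(1-u^2)(\epsilon+h(u))}},\qquad
h(u)=\frac{1-u^{2\sigma+2}}{(\sigma+1)(1-u^2)} .
\end{equation}
The function $h$ is the mean of $x^\sigma$ over $[u^2,1]$, so it increases from
$1/(\sigma+1)$ to $1$. Hence $\omega_b$ increases with $a$, and
$\delta=\omega_b^2-s$ satisfies
\begin{equation}\label{detuning}
a^{2\sigma}/(\sigma+1)\leq\delta\leq a^{2\sigma}.
\end{equation}

On $\mathcal X_e$ write $Q=\mathcal D-\theta^{-1}\mathcal N$, where
\[
\mathcal D[y]=\int_0^\tau\big(\|\dot y\|^2-s\|y\|^2+\langle y,Ly\rangle\big)dt,
\qquad \mathcal N[y]=\int_0^\tau z^{2\sigma}\|\chi y\|^2dt .
\]
The scalar operator $D=-\partial_t^2-s$, with $\dot y(0)=y(\tau)=0$, has the
eigenvalues $d_k=k^2\omega_b^2-s\geq\delta>0$ for $k=1,3,5,\dots$. So $\mathcal D$
is coercive. The form $\mathcal N$ is compact because $\chi$ has finite rank. Let
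$\beta_1\geq\beta_2\geq\cdots$ be the max-min values of $\mathcal N/\mathcal D$.
Rescaling time to $[0,1]$ shows that they are continuous in the parameters. The
index of $Q$ is $\#\{j:\beta_j>\theta\}$, and $Q$ is coercive if
$\beta_1<\theta$.

The index is at most $n-1$. Indeed, suppose that $\chi y(0)=0$, and drop the term
$\langle y,Ly\rangle$ from $Q$. The contribution of $\chi y$ is then nonnegative
by the proof of Lemma~\ref{odd}, and that of $(1-\chi)y$ is nonnegative because
$D>0$.

We will use the substitution $y=zw$. For $y$ vanishing near $\tau$, a dense class
in $\mathcal X_e$, equation \eqref{ode} and an integration by parts give
\begin{equation}\label{ground}
\mathcal D=\int_0^\tau\big(z^2\|\dot w\|^2+z^{2\sigma+2}\|w\|^2
+z^2\langle w,Lw\rangle\big)dt,\qquad
\mathcal N=\int_0^\tau z^{2\sigma+2}\|\chi w\|^2dt .
\end{equation}

\begin{lemma}\label{bounds}
For $j\leq n-1$ we have
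$p_j(\delta)\leq\beta_j\leq p_j(\delta)+a^{2\sigma}/(8\omega_b^2)$.
\end{lemma}

\begin{proof}
The $\beta_j$ are the eigenvalues of the Birman--Schwinger operator
\[
\mathcal B=z^\sigma\chi(D+L)^{-1}\chi z^\sigma=\sum_k b_k\otimes\Pi(d_k)
\quad\text{on }L^2(0,\tau)\otimes\mathcal R .
\]
Here $b_k=d_k^{-1}z^\sigma P_kz^\sigma$, and $P_k$ is the rank-one
eigenprojection of $D$ for $d_k$. The scalar case of \eqref{ground} gives
$D\geq z^{2\sigma}$, and $Dz=z^{2\sigma+1}$. So $b=\sum_kb_k$ has largest
eigenvalue $1$, and $\|b_1\|\leq1$. Also
$\sum_{k\geq3}b_k\leq a^{2\sigma}/d_3\leq a^{2\sigma}/(8\omega_b^2)$. Since
$\Pi(\delta)\leq\Pi(d_k)\leq1$, we obtain
\[
b\otimes\Pi(\delta)\leq\mathcal B\leq b_1\otimes\Pi(\delta)
+a^{2\sigma}/(8\omega_b^2).
\]
The max-min principle completes the proof.
\end{proof}

\begin{lemma}\label{monotone}
For $j\leq n-1$, the value $\beta_j$ is strictly increasing in $a$ at fixed
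couplings. If $\sigma<3$, it is strictly decreasing in $\lambda$ at fixed
$\omega_0$, $\gamma$ and $\omega_b$.
\end{lemma}

\begin{proof}
Let $N=\int_0^\tau z^{2\sigma+2}dt$, and replace $t$ by
$\xi=N^{-1}\int_t^\tau z^{2\sigma+2}dt'\in[0,1]$. In terms of $u$,
\[
\xi=\frac1{m(\epsilon)}\int_0^uJ(v,\epsilon)\,dv,\qquad
J(v,\epsilon)=\frac{v^{2\sigma+2}}{\sqrt{(1-v^2)(\epsilon+h(v))}},\qquad
m(\epsilon)=\int_0^1J\,dv ,
\]
and $N=a^{\sigma+2}m$. The quotient of the forms \eqref{ground} becomes
\begin{equation}\label{quotient}
\frac{\mathcal N}{\mathcal D}=
\frac{\int_0^1\|\chi w\|^2d\xi}
{\int_0^1\big(A\|\partial_\xi w\|^2+\|w\|^2
+z^{-2\sigma}\langle w,Lw\rangle\big)d\xi},\qquad
A=\frac{u^{2\sigma+4}}{m^2}.
\end{equation}
We show that, at fixed $\xi$, both $A$ and $z^{-2\sigma}$ increase strictly with
$\epsilon$ along either path in the statement.

The function $\partial_\epsilon\log J=-1/[2(\epsilon+h)]$ increases with $v$. Its
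oscillation over $[0,1]$ is
\[
\Omega=\frac12\Big(\frac1{\epsilon+1/(\sigma+1)}-\frac1{\epsilon+1}\Big)
\leq\frac12\min\Big(\frac1\epsilon,\frac\sigma{\epsilon+1}\Big).
\]
At fixed $u$, the derivative $\partial_\epsilon\log\xi$ is the $J$-weighted mean
of this function over $[0,u]$, minus its mean over $[0,1]$. It therefore lies in
$[-\Omega,0]$. Moreover $J/v^{2\sigma+2}$ increases with $v$, so
$u\,\partial_u\log\xi\geq2\sigma+3$. At fixed $\xi$ it follows that
\begin{equation}\label{du}
0\leq\partial_\epsilon\log u\leq\Omega/(2\sigma+3).
\end{equation}
Since $m$ decreases strictly, $A$ increases strictly with $\epsilon$.

At fixed couplings, $\partial_\epsilon\log a=-1/(2\sigma\epsilon)$. By
\eqref{du}, $z=au$ then decreases strictly with $\epsilon$. At fixed $\omega_b$,
equation \eqref{period} shows that $s$, and hence $\lambda$ and $L$, increase
with $\epsilon$. It also gives
$\partial_\epsilon\log a\leq-1/[2\sigma(\epsilon+1)]$. By \eqref{du}, $z$ again
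decreases strictly provided that $\sigma^2<2\sigma+3$, that is, $\sigma<3$.

Now take $\epsilon'<\epsilon$ on either path. The denominator in \eqref{quotient}
is smaller at $\epsilon'$, and the numerator is unchanged. The form domain is the
closure of the $H^1$ functions that vanish near $\xi=0$, so the domain at
$\epsilon$ is contained in the domain at $\epsilon'$. On the span of the first
$j$ eigenfunctions at $\epsilon$, the quotient at $\epsilon'$ is therefore at
least $\beta_j(\epsilon)>0$.

Suppose that equality holds at some $w\neq0$. Then $w$ is an eigenfunction for
$\beta_j(\epsilon)$ with $\partial_\xi w=0$ and $Lw=0$. Its eigenvalue equation
reduces to $\chi w=\beta_jw$. So $w$ is supported on the ring and is a multiple
of $\phi$, contradicting $w\in\mathcal H$. As the span is finite-dimensional,
$\beta_j(\epsilon')>\beta_j(\epsilon)$.
\end{proof}

By \eqref{detuning} and Lemmas~\ref{bounds} and~\ref{monotone}, $\beta_j$
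increases strictly from $p_j(0)$ as $a$ increases from $0$, and it exceeds
$\theta$ for large $a$. Define $a_j=\inf\{a:\beta_j>\theta\}$. Then (a) follows
from Lemma~\ref{floquet}, (b) is immediate, and (c) follows from
Lemma~\ref{bounds}.

A Dirichlet truncation replaces $L$ by its compression to $\ell^2(\Lambda)$, to
which all the arguments above apply. The forms $\mathcal D$ and $\mathcal N$ are
simply restricted to functions supported in $\Lambda$. By the max-min principle
and density, $\beta_j^\Lambda(a)$ increases to $\beta_j(a)$ for each $a$. This
proves (d).

\section{Flat-band projection and location of the threshold}\label{appC}

\begin{proof}[Proof of Theorem~\ref{rings}]
Orient each honeycomb bond from its in-cell triangle to its other end. Then
$\ker B$ is the space of square-summable divergence-free flows, and $1-P$ is the
projection onto the closure of the gradients. For oriented bonds $e=(u,v)$ and
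$e'=(u',v')$, its entries are the transfer currents
\[
(1-P)_{ee'}=\tfrac12\,(R_{uv'}+R_{vu'}-R_{uu'}-R_{vv'}).
\]
Here $R_{uv}$ is the effective resistance in the honeycomb network of unit
resistors. It equals $2/3$ for adjacent vertices, $1$ for second neighbors, and
$2r$ for opposite vertices of a hexagon, where $r=\sqrt3/\pi$~\cite{atkinson}.
Multiplication by $\phi$ orients the bonds along the ring. For sites of the ring
we thus find
\[
\phi_e\phi_{e'}P_{ee'}=
\begin{cases}
1/3,& e=e',\\
1/6,& e,e'\text{ consecutive},\\
2/3-r,& e,e'\text{ two steps apart along a hexagon},\\
2r-1,& e,e'\text{ opposite, when } n=6.
\end{cases}
\]

For $n=6$ this matrix is circulant. One eigenvalue is $1$ and belongs to $\phi$.
The others are
\begin{equation}\label{pvalues}
p_{1,2}(0)=\tfrac56-r=0.2820\ldots,\quad
p_{3,4}(0)=3r-\tfrac32=0.1539\ldots,\quad
p_5(0)=\tfrac73-4r=0.1280\ldots
\end{equation}
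The last belongs to the vector that is constant on the ring. The inequality
$p_1(0)<\theta$ is equivalent to $\sigma<\sigma_c$.

Now let $n>6$, and traverse the ring counterclockwise. It makes six more left
turns than right turns, so at least six left turns are followed by another left
turn. Each such pair gives two entries equal to $2/3-r$. The length $n$ is even,
and $n=8$ is impossible, since seven consecutive left turns would close a
hexagon. So $n\geq10$. After removing the eigenvalue $1$ of $\phi$, we have
$\tr\Pi(0)=n/3-1$ and
\[
\tr\Pi(0)^2\geq\frac n9+\frac{2n}{36}+12\Big(\frac23-r\Big)^2-1 .
\]
Therefore
\[
\sum_jp_j(0)\Big(p_j(0)-\frac13\Big)\geq\frac n{18}+0.159-\frac23>0 .
\]
Since every $p_j(0)\geq0$, this forces $p_1(0)>1/3\geq\theta$. The remaining
claims follow from Theorem~\ref{hard}(a,b).
\end{proof}

For the next two proofs, center the hexagon at the origin. Its in-cell triangles
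lie at $\mathbf r_1,\mathbf r_2,\mathbf r_3$, with
$\mathbf r_1+\mathbf r_2+\mathbf r_3=0$, and its other triangles lie at
$-\mathbf r_j$. The $\mathbf r_j$ are also the bond vectors of the honeycomb. Put
$f(\mathbf k)=\sum_je^{i\mathbf k\cdot\mathbf r_j}$.

\begin{proof}[Proof of Corollary~\ref{window}]
Here $\delta=1-\lambda$. By Lemma~\ref{monotone}, it suffices to show that
$\beta_1>1/3$ at $\lambda=0.94$ and $\beta_1<1/3$ at $\lambda=0.96$. Let
$\bar p$ denote the function $p_1$ for $\gamma=\lambda=1$. Since
$\lambda B^*B\leq L\leq B^*B$, Lemma~\ref{bounds} and \eqref{detuning} give
\begin{equation}\label{sandwich}
\bar p(\delta)\leq\beta_1\leq\bar p(\delta/\lambda)+\delta/24 .
\end{equation}

To estimate $\bar p$, use
$\delta(B^*B+\delta)^{-1}=1-B^*(BB^*+\delta)^{-1}B$. After a change of sign on one
sublattice, $BB^*+\delta$ becomes $E-\mathcal A$, where $E=3+\delta$ and
$\mathcal A$ is the honeycomb adjacency operator. The eigenvalues of
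$\Pi(\delta)$ are then
\[
1-\big(2-2\cos\tfrac{l\pi}3\big)\langle v_l,(E-\mathcal A)^{-1}v_l\rangle,
\qquad l=1,\dots,5,
\]
where $v_l$ is the $l$th unit Fourier mode on the six vertices of the hexagon. By
Jensen's inequality, those with $l=2,3,4$ are at most $(1+\delta)/(4+\delta)$.
This is less than $\bar p(0)$ for $\delta\leq0.1$. In that range,
$\bar p=1-(\mathsf G_0+\mathsf G_1-\mathsf G_2-\mathsf G_3)$, where $\mathsf G_i$
is the entry of $(E-\mathcal A)^{-1}$ for vertices $i$ steps apart on a hexagon.

Each $\mathsf G_i$ is a Brillouin-zone average $\langle\cdot\rangle$ of a fraction
with denominator $E^2-|f|^2$. The four numerators are $E$, $|f|^2/3$,
$E(|f|^2-3)/6$ and $(\re f^3-2|f|^2)/3$. Put $\Delta=9-|f|^2$, $\ell=E^2-9$ and
$\Xi=|f|^2-\frac13\re f^3$. Then
\[
\bar p(\delta)-\bar p(0)=\Big\langle\Big(\frac12+\frac\Xi\Delta\Big)
\frac\ell{\Delta+\ell}-\frac\delta6\,\frac\Delta{\Delta+\ell}\Big\rangle,\qquad
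1-\frac\Delta{18}\leq\frac12+\frac\Xi\Delta\leq1-\frac\Delta{24}.
\]
The lower bound follows from $\re f^3\leq|f|^3$ and $|f|\leq3$. The upper bound
follows from the discriminant identity
\[
27-18|f|^2+8\re f^3-|f|^4=\prod_{j<j'}
\big|e^{i\mathbf k\cdot\mathbf r_j}-e^{i\mathbf k\cdot\mathbf r_{j'}}\big|^2\geq0 .
\]
With $I=\langle\ell/(\Delta+\ell)\rangle$, we obtain
\[
I-\Big(\frac\ell{18}+\frac\delta6\Big)(1-I)\leq\bar p(\delta)-\bar p(0)
\leq I-\Big(\frac\ell{24}+\frac\delta6\Big)(1-I).
\]

The classical evaluation of the honeycomb Green's function~\cite{horiguchi},
written with the arithmetic-geometric mean, is
\[
\ell/I=\operatorname{AGM}\Big(\sqrt{(E-1)^3(E+3)},\sqrt{(E+1)^3(E-3)}\Big).
\]
For $\delta=1/24$ the arguments are $7.170\ldots$ and $1.658\ldots$, and the
second geometric mean exceeds $3.90$. For $\delta=0.06$ they are $7.278\ldots$
and $2.003\ldots$, and the second arithmetic mean is below $4.24$. Hence
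\[
\bar p(1/24)-\bar p(0)<0.049,\qquad \bar p(0.06)-\bar p(0)>0.058 .
\]
Since $1/3-\bar p(0)=0.0513\ldots$ and $0.04/24<0.002$, both required
inequalities follow from \eqref{sandwich}.
\end{proof}

\section{Instability for a softening nonlinearity}\label{appD}

We prove Theorem~\ref{soft}. Let $g=-1$ and $\mu=s-\omega_b^2$. All limits are
taken as $a\to0$. As a function of $\omega_bt$, the ratio $z/a$ tends uniformly
to the cosine. Let $c_\alpha$ be the mean of $|\cos|^\alpha$. Projecting
\eqref{ode} on the first harmonic gives $\mu/a^{2\sigma}\to2c_{2\sigma+2}$. So
$\hat q=q/\mu$ converges uniformly. Since
$(2\sigma+2)c_{2\sigma+2}=(2\sigma+1)c_{2\sigma}$, its Fourier coefficients
satisfy $\hat q_0\to\sigma+1$ and $\hat q_{\pm2}\to\sigma$.

We seek solutions of \eqref{lin} of the form
\[
y=e^{-i\kappa t}\sum_{k\text{ odd}}y_ke^{ik\omega_bt},\qquad
\kappa=\frac{\mu\nu}{2\omega_b},\qquad\im\nu>0 .
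\]
These grow at the rate $\im\kappa$. Put $E_k=s-(k\omega_b-\kappa)^2$. For bounded
$\nu$ and small $a$, the imaginary part of $E_{\pm1}=\mu(1\pm\nu)-\kappa^2$ has
the sign of $\pm\im\nu$. With $F=\hat q\chi y$, the equation reads
$(E_k-L)y_k=\mu F_k$. A growing solution therefore exists if there is a nonzero
square-summable sequence $F_k\in\mathcal R$ with
\begin{equation}\label{BS}
F=\hat q\,\mathbf GF,\qquad(\mathbf GF)_k=G_kF_k,\qquad
G_k=\mu\chi(E_k-L)^{-1}\chi .
\end{equation}
For $|k|\geq3$ we have $G_k=O(\mu/k^2)$, uniformly for bounded $\nu$. So
$\hat q\,\mathbf G$ is of trace class and analytic in $\nu$.

\emph{Case (a).} By the spectral theorem, $G_{\pm1}\to\Pi(0)/(1\pm\nu)$ locally
uniformly in $\im\nu>0$. Hence, in the same sense,
\begin{equation}\label{det}
\det(1-\hat q\,\mathbf G)\longrightarrow\prod_j\frac{\nu_j^2-\nu^2}{1-\nu^2},
\qquad\nu_j^2=\big(1-p_j(0)\big)\big(1-(2\sigma+1)p_j(0)\big).
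\end{equation}
Here $p_1(0)>\theta$ by Theorem~\ref{rings}, and $p_1(0)<1$ because $\mathcal R$
contains no nonzero element of $\ker B$. So $\nu_1^2<0$. Hurwitz's theorem gives
a zero of the determinant that tends to $i|\nu_1|$. This proves (a).

\emph{Case (b).} Now every $\nu_j$ is real. We use a Fermi golden rule argument,
as is done for embedded eigenvalues of the nonlinear Schr\"odinger equation
in~\cite{cuccagna}. Let $e$ be the constant unit vector on the hexagon. The
threefold rotations and the reflections of the BK lattice about the center of the
hexagon act transitively on its six sites. So $\chi(E-L)^{-1}e=G(E)e$ for a scalar
function $G$, and we may restrict \eqref{BS} to multiples of $e$. The spectral
measure of $e$ for $L$ has an atom of mass $p=p_5(0)$ at $0$.

\begin{lemma}\label{density}
For small $x>0$, this measure has a density $\rho(x)$ that extends analytically
across $x=0$. Moreover $\rho(x)=\rho_0x^l(1+O(x))$ with $\rho_0>0$, where $l=1$
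if $\lambda\neq\gamma$ and $l=2$ if $\lambda=\gamma$.
\end{lemma}

\begin{proof}
Multiplying the measure by $x$ gives the spectral measure of $v=C^{1/2}Be$ for
$H=C^{1/2}BB^*C^{1/2}$. In the Bloch representation,
\[
H=\begin{pmatrix}3\gamma&\sqrt{\gamma\lambda}\,f\\
\sqrt{\gamma\lambda}\,\bar f&3\lambda\end{pmatrix},\qquad
v=\frac2{\sqrt6}\begin{pmatrix}\sqrt\gamma\,\bar f\\
\sqrt\lambda\,f\end{pmatrix}.
\]
Let $x_\pm(\mathbf k)$ be the eigenvalues of $H$. The lower one vanishes only at
$\mathbf k=0$, where it is simple and has a nondegenerate minimum. Let
$w(\mathbf k)$ be the squared norm of the component of $v$ in the lower
eigenspace. It is analytic near $0$, and $w(0)=0$. Since
$|\det(v,Hv)|^2=(x_+-x_-)^2w\,(|v|^2-w)$, near $0$ the function $w$ is a positive
analytic multiple of
\[
\frac{9\,|\det(v,Hv)|^2}{4\gamma\lambda}
=(\gamma-\lambda)^2\big(3|f|^2-\re f^3\big)^2
+(\gamma+\lambda)^2\big(\im f^3\big)^2 .
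\]
The leading term of $3|f|^2-\re f^3$ is a positive multiple of $|\mathbf k|^2$.
The leading term of $\im f^3$ is a nonzero cubic form. So $w$ vanishes to exact
order $2l+2$.

By the analytic Morse lemma there are coordinates in which
$x_-=|\mathbf k'|^2$. Up to a positive constant, $x\rho(x)$ is the mean of $w$
times the Jacobian over the circle $|\mathbf k'|^2=x$. This is a convergent power
series in $x$, whose leading term is a positive multiple of $x^{l+1}$.
\end{proof}

Write $\rho(x)=\rho(E)+[\rho(x)-\rho(E)]$ in the Cauchy integral for $G$. For
small $E$ with $\pm\im E>0$, this gives
\[
G(E)=G^\pm(E):=\frac pE+\rho(E)(\log E\mp i\pi)+G_{\rm reg}(E),
\]
where $G_{\rm reg}$ is analytic near $0$ and real on the real axis. Both
$G^\pm$ are analytic for small $E$ with $\re E>0$.

Let $\nu_*\in(0,1)$ be the positive square root of $\nu_5^2$. On a small disc
around $\nu_*$, define $G_{\pm1}=\mu G^\pm(E_{\pm1})$. This agrees with
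\eqref{BS} when $\im\nu>0$, and it converges uniformly to $p/(1\pm\nu)$. The
restricted determinant thus converges on the disc to the factor $j=5$ of
\eqref{det}. By Hurwitz's theorem, \eqref{BS} has a solution with $\|F\|=1$ at
some $\nu\to\nu_*$. It remains to find the sign and size of $\im\nu$.

Put $\eta_\pm=F_{\pm1}/(1\pm\nu_*)$. Since $G_k\to0$ uniformly for $|k|\geq3$,
equation \eqref{BS} shows that $(\eta_+,\eta_-)$ stays away from zero. Its
component $k=1$ then gives
\[
\eta_-/\eta_+\to K:=\frac{c+\nu_*}{\sigma p},\qquad c=1-(\sigma+1)p .
\]
As $c>0$ and $\nu_*^2=c^2-\sigma^2p^2$, we have $1<K<2c/(\sigma p)$.

The quantity $\langle\mathbf GF,F\rangle=\langle\mathbf GF,\hat q\,\mathbf GF\rangle$
is real, so $\sum_k|F_k|^2\im G_k(\nu)=0$. By the mean value theorem,
\[
\im G_k(\nu)=\im G_k(\re\nu)+\im\nu\cdot\re G_k'(\tilde\nu_k),
\]
with $\tilde\nu_k$ on the segment from $\re\nu$ to $\nu$. For $|k|\geq3$, the
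first term vanishes and $G_k'\to0$ uniformly by Cauchy's estimate. For $k=\pm1$,
the first term is $\mp\pi\rho_0\mu^{l+1}[(1\pm\nu_*)^l+o(1)]$, and
$G_{\pm1}'\to\mp p/(1\pm\nu_*)^2$. Dividing the sum by $|\eta_+|^2$ yields
\begin{equation}\label{fgr}
\big[p(K^2-1)+o(1)\big]\im\nu=\pi\rho_0\,\mu^{l+1}
\big[(1+\nu_*)^{l+2}-K^2(1-\nu_*)^{l+2}+o(1)\big].
\end{equation}

We have $1\leq\sigma<1.3$, and $0.128<p<0.1281$ by \eqref{pvalues}. Hence
$\nu_*>0.685$ and $c<0.744$. It follows that
\[
\Big(\frac{1+\nu_*}{1-\nu_*}\Big)^{l+2}>\Big(\frac{1.685}{0.315}\Big)^3>150,
\qquad K^2<\Big(\frac{1.488}{0.128}\Big)^2<136 .
\]
So \eqref{fgr} shows that $\im\nu$ is positive and of exact order $\mu^{l+1}$. The
solution therefore gives a growing mode in $\ell^2$, with a rate of exact order
$\mu^{l+2}$, or $a^{2\sigma(l+2)}$. Its multiplier $e^{-i\kappa T_b}$ is not real,
because $T_b\re\kappa$ is small and nonzero. This proves (b).

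For the focusing dNLS equation $i\dot\Psi=(s-L)\Psi-|\Psi|^{2\sigma}\Psi$,
linearize about $a\phi\,e^{-i(s-\mu)t}$ with $\mu=a^{2\sigma}$. The result is
\eqref{BS} with only $k=\pm1$, and with $E_{\pm1}=\mu(1\pm\nu)$,
$\hat q_0=\sigma+1$ and $\hat q_{\pm2}=\sigma$. The proof applies unchanged.

\section{An obstruction to compact support}\label{appE}

We prove Proposition~\ref{compact}. Let $\Sigma$ be the finite set of honeycomb
bonds on which $x$ is not identically zero, and put $\psi=CBx$. On a bond
$e=(u,v)$, equation \eqref{eom} reads
\begin{equation}\label{bond}
\ddot x_e+sx_e+g|x_e|^{2\sigma}x_e=\psi_u+\psi_v .
\end{equation}
Draw the honeycomb with one of its three bond directions horizontal. Each vertex
then has one horizontal, one ascending and one descending bond.

Let $v$ be a highest vertex meeting $\Sigma$. Its ascending bond $e$ ends at a
vertex $u$ that does not meet $\Sigma$. So $x_e\equiv0$ and $\psi_u\equiv0$, and
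\eqref{bond} gives $\psi_v\equiv0$. The other two bonds at $v$ thus carry opposite
values, and both belong to $\Sigma$. The other end of the horizontal bond is also
a highest vertex meeting $\Sigma$, so $\psi$ vanishes there too. By \eqref{bond},
this horizontal bond carries a nonzero solution of \eqref{ode}.

The same argument applies at a lowest vertex. That vertex lies strictly below
$v$, because the descending bond at $v$ belongs to $\Sigma$. Each of the three
bond directions therefore gives two distinct sites, six in all.

Finally, let $g=1$, and let $x$ have period $2\pi/\omega_b$ with $\omega_b^2>s$.
Each of the six oscillations has frequency at least $\omega_b$. By
\eqref{detuning}, its amplitude is at least $(\omega_b^2-s)^{1/(2\sigma)}$. Along
the family (A) this bound stays away from zero as $\lambda\to0$, while the
solution tends uniformly to zero outside two sites. So the breathers (A) cannot
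have compact support for small $\lambda>0$.

\end{document}
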